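\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mck}{\mathcal{K}}
\newcommand{\mcm}{\mathcal{M}}
\newcommand{\mcn}{\mathcal{N}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\mcz}{\mathcal{Z}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Crown solutions for the critical $p$-Laplace equation]{Infinitely many crown solutions \\ for the critical $p$-Laplace equation in $\R^N$, $N\ge 3$}
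\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equation
$$-\Delta_p u=|u|^{\frac{Np}{N-p}-2}u \quad\text{in } \R^N$$
has sign-changing solutions of arbitrarily large finite energy for every $N\ge3$ and every $1<p<N$. This settles the multiplicity problem in dimension three, which equivariant minimization does not reach. For each large $k$ we find a solution whose negative part consists of $k$ bubbles at the vertices of a regular polygon. If $p\le N-1$, its positive part is asymptotically a single bubble, so the crown solutions of the Yamabe equation have quasilinear counterparts. Neither the Kelvin transform nor the linearized operator is used.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the multiplicity of sign-changing solutions of
\begin{equation}\label{eq}
-\Delta_p u=|u|^{q-2}u \quad\text{in }\R^N,\qquad u\in D:=D^{1,p}(\R^N).
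\end{equation}
Here $1<p<N$, $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, and $q=\frac{Np}{N-p}$ is the critical exponent. We call two solutions geometrically distinct if they are not related by a Euclidean motion, a dilation and a change of sign. We shall always write
\[
p'=\frac p{p-1},\qquad \alpha=\frac{N-p}p,\qquad a=\frac{N-p}{p-1}.
\]

Equation \eqref{eq} is the Euler--Lagrange equation of the Sobolev inequality. By the work of Damascelli, Merch\'an, Montoro \& Sciunzi \cite{DMMS}, V\'etois \cite{Ve} and Sciunzi \cite{Sc}, its positive solutions are exactly the bubbles
\[
U_{\xi,\delta}(x)=\delta^{-\alpha}U\Big(\frac{x-\xi}\delta\Big),\qquad U(x)=c_{N,p}\,(1+|x|^{p'})^{-\alpha},\qquad (\xi,\delta)\in\R^N\times(0,\infty).
\]

For $p=2$, Ding \cite{Di} found infinitely many sign-changing solutions by means of conformal invariance. Later del Pino, Musso, Pacard \& Pistoia \cite{DMPP} built the crown solutions, which consist of one positive bubble surrounded by $k\gg1$ negative ones. They used a Lyapunov--Schmidt reduction among Kelvin invariant functions, with $k$ as the large parameter as in Wei \& Yan \cite{WY}.

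For $p\ne2$, Clapp \& Lopez Rios \cite{CL} pointed out that both methods break down: there is no Kelvin invariance, and the linearized operator is poorly understood. By minimizing among equivariant functions, they obtained $\lfloor N/4\rfloor$ sign-changing solutions. Clapp \& Vicente-Ben\'itez \cite{CV} obtained infinitely many, and Chernysh \cite{Ch} treated weighted equations. The groups in this approach act on $\mathbb C^2\times\R^{N-4}$, so it requires $N\ge4$.

\medskip
These results leave two questions open. Does \eqref{eq} have infinitely many geometrically distinct solutions in $\R^3$? Do crown solutions exist for $p\neq2$, in any dimension? We answer both affirmatively.

To state the result, write $x=(x',x'')\in\R^2\times\R^{N-2}$. Let $\Gamma=\{|x'|=1,\ x''=0\}$ and
\[
\xi_i=\Big(\cos\tfrac{2(i-1)\pi}k,\ \sin\tfrac{2(i-1)\pi}k,\ 0\Big)\in\Gamma,\qquad i=1,\dots,k.
\]
Let $G_k$ be the group generated by the rotation of $x'$ through $2\pi/k$ and by the maps $x_2\mapsto-x_2$ and $x''\mapsto-x''$. Finally, let $A=\int_{\R^N}U^q$ and $u^\pm=\max\{\pm u,0\}$.

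\begin{theorem}\label{main}
Let $N\ge3$ and $1<p<N$. There are $k_0$ and $C$, depending only on $N$ and $p$, such that \eqref{eq} has a $G_k$-invariant sign-changing solution $u_k$ for every $k\ge k_0$, with the following properties as $k\to\infty$.
\begin{itemize}
\item[(i)] $u_k(x)>0$ whenever $\dist(x,\Gamma)\ge C/k$.
\item[(ii)] For some $\delta_k=o(1/k)$, we have $\delta_k^\alpha u_k(\xi_i+\delta_k\,\cdot)\to-U$ in $C^1_{\rm loc}(\R^N)$.
\item[(iii)] $(k+1-o(1))A\le\int_{\R^N}|u_k|^q\le(k+C)A$.
\item[(iv)] If $p\le N-1$, then $\int_{\R^N}|u_k|^q=(k+1+o(1))A$, and $u_k^+-U_{0,\lambda_k}\to0$ in $D$ for some $\lambda_k>0$.
\end{itemize}
In particular, \eqref{eq} has infinitely many geometrically distinct sign-changing solutions.
\end{theorem}

We do not determine the asymptotics of $\lambda_k$ and $\delta_k$. When $p>N-1$, we show that $u_k^+$ is bounded in $D$, but we do not identify its profile.

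\medskip
Our starting point is the paper of Guo, Kim, Pistoia \& Yan \cite{GKPY} on critical Hamiltonian systems. Their key idea is that a crown does not need Kelvin invariance. One leaves the scale of the positive bubble free, keeps each step of the construction invariant under dilations, and finds the solution as a maximum in two scales, that of the positive bubble and that of the ring. They also superpose the bubbles of the ring nonlinearly. We follow this plan, but three difficulties prevent us from carrying it out by a reduction.

First, we have no linear theory. We use a min-max argument, which must be prevented from producing the same solutions for every $k$. We therefore impose the dilation invariant obstacle $u\ge0$ outside a cone of aperture $M/k$ around the plane of $\Gamma$. We also confine the descending flow to functions that resemble one bubble in each sector, in the spirit of Coti Zelati \& Rabinowitz \cite{CZR}. The main analytic step shows that such critical points do not touch the obstacle if $M$ is large. It rests on the relation between the Pohozaev identity and the regular part of a pole, familiar from Schoen's work \cite{Sch}.

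Second, for $p>N-1$ the circle $\Gamma$ has positive $p$-capacity, and the ring is no longer a small perturbation of the positive bubble. In $\R^3$ this concerns the whole range $2<p<3$. We then replace the one free bubble by $n$ free bubbles on a loop, and argue by induction on $n$ as Bahri \& Coron \cite{BC} did. The invariant that drives the induction is the parity of the number of positive bubbles concentrating at the origin.

Third, this parity is undefined when a positive bubble has the size of the ring. We show that such functions can be deformed, at no cost in energy, into a convex cone in which the negative part splits into $k$ pieces. The induction is run relative to that cone. For invariant cones in $p$-Laplace problems, see Bartsch, Liu \& Weth \cite{BLW}.

\medskip\noindent\textbf{Organization of the paper.}
Section \ref{sec:pre} collects known results. Section \ref{sec:en} introduces the test functions and estimates their energy. Section \ref{sec:obs} removes the obstacle. Section \ref{sec:loc} localizes the problem and describes its loss of compactness. Theorem \ref{main} is proved in Section \ref{sec:ex}. Appendix \ref{sec:pole} treats $p$-harmonic functions with poles, and Appendix \ref{sec:tech} contains two technical lemmas.

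\medskip\noindent\textbf{Notation.}
We write $|u|_{t,E}$ for the norm of $L^t(E)$, omitting $E=\R^N$, and $\|u\|=|\nabla u|_p$. The \emph{axis} is $\{0\}\times\R^{N-2}$. Positive constants $c,C$ may change from line to line. We pass to subsequences without mention. Homology is singular, with coefficients in $\Z_2$.

\section{Preliminaries}\label{sec:pre}
For $u\in D\setminus\{0\}$ put
\[
I(u)=\frac NA\Big(\frac1p\|u\|^p-\frac1q|u|_q^q\Big),\qquad J(u)=\max_{t>0}I(tu)=\frac1A\Big(\frac{\|u\|}{|u|_q}\Big)^N.
\]
Let $\tu$ be the multiple of $u$ at which the maximum is attained. Then $\|\tu\|^p=|\tu|_q^q=AJ(u)$ and $I'(\tu)=J'(\tu)$.

\begin{lemma}[Talenti \cite{Ta}, Lions \cite{Li}]\label{l:sob}
We have $J\ge1$. Thus $0<\|v\|^p\le|v|_q^q$ implies $|v|_q^q\ge A$. If $v_j\ge0$ and $\|v_j\|^p=|v_j|_q^q\to A$, then the distance in $D$ from $v_j$ to the set of bubbles tends to $0$.
\end{lemma}

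A \emph{profile} of a bounded sequence $(u_j)$ in $D$ is a nonzero weak limit of $\lambda_j^\alpha u_j(y_j+\lambda_j\,\cdot)$. Two profiles count as different if their parameters satisfy $|\log(\lambda_j/\lambda_j')|+|y_j-y_j'|/\lambda_j\to\infty$.

\begin{lemma}[Solimini \cite{So}]\label{l:prof}
A bounded sequence in $D$ has a subsequence with at most countably many different profiles $\phi^i$, and $\sum_i|\phi^i|_q^q=\lim|u_j|_q^q$. If there are finitely many, then $u_j$ is the sum of the correspondingly rescaled profiles, up to $o(1)$ in $L^q$.
\end{lemma}

By a \emph{subsolution} we mean a function $v\ge0$ in $W^{1,p}_{\rm loc}$ with $-\Delta_pv\le v^{q-1}$. Moser iteration gives the following standard estimate; see \cite{Se,Ve}.

\begin{lemma}\label{l:reg}
There is $\ep_0>0$ such that every subsolution in $B_{2r}$ with $|v|_{q,B_{2r}}\le\ep_0$ satisfies $\sup_{B_r}v\le C_t\big(r^{-N}\int_{B_{2r}}v^t\big)^{1/t}$ for each $t\in(0,q]$.
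\end{lemma}

We use freely Serrin's Harnack inequality \cite{Se} and the interior $C^{1,\gamma}$ estimates \cite{To}. By \cite{DMS}, a $C^1$ solution of $-\Delta_pu=|u|^{q-2}u$ near $\overline{B_r}$ satisfies the Pohozaev identity
\begin{equation}\label{poh}
\mathcal P(u,r):=\int_{\partial B_r}\Big[|\nabla u|^{p-2}u_r\,(ru_r+\alpha u)-\frac rp|\nabla u|^p\Big]=-\frac rq\int_{\partial B_r}|u|^q .
\end{equation}

Nonnegative functions will be superposed by the associative rule $w_1\oplus w_2=(w_1^p+w_2^p)^{1/p}$, which is continuous in $D$. H\"older's inequality gives $|\nabla(w_1\oplus w_2)|^p\le|\nabla w_1|^p+|\nabla w_2|^p$, as in \cite{DS}. Hence, for $w=w_1\oplus\dots\oplus w_n$,
\begin{equation}\label{sub}
I(w)\le\sum_iI(w_i)-\frac N{qA}\int_{\R^N}\Big(w^q-\sum_iw_i^q\Big)\le\sum_iI(w_i),
\end{equation}
and so $J(w)\le\sum_iJ(w_i)$. Likewise $J(w-v)\le J(w)+J(v)$ if $wv=0$.

\section{The energy estimates}\label{sec:en}
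Fix $\ep\in(0,\frac14)$. Let $0\le\zeta\le1$ be a Lipschitz function of $\dist(x,\Gamma)$ that vanishes near $\Gamma$ and equals $1$ for $\dist(x,\Gamma)\ge\frac12$. For $z\in\R$ and $s>0$ put
\[
W_{z,s}=\zeta\,U_{ze_3,s}.
\]
The functions $U_{0,s}$ are bounded in $C^1(\{\dist(\cdot,\Gamma)\le\frac12\})$ uniformly in $s$. If $p\le N-1$, then $\Gamma$ has zero $p$-capacity, and in that case we choose $\zeta$ so that
\begin{equation}\label{cap}
J(W_{0,s})\le1+\ep\quad\text{for all }s>0.
\end{equation}

For large $Z$, let $Q$ be the boundary of the rectangle $[-Z,Z]\times[\ell,Z]$, where $\ell=Z^{-2/a}$. We identify these loops for different $Z$ by affine maps. Let $P_n$ be the space of probability measures on $Q$ that are invariant under $z\mapsto-z$ and supported on at most $n$ points, with $P_0=\emptyset$. For $\mu\in P_n$ define the $G_k$-invariant function
\[
w_\mu=\Big(\int_QW_{z,s}^p\,d\mu(z,s)\Big)^{1/p}.
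\]
It depends continuously on $(\mu,Z)$. The main result of this section is uniform in $n$.

\begin{proposition}\label{p:pos}
\textup{(a)} $J(w_\mu)\le n+o(1)$ as $Z\to\infty$, uniformly in $n\ge1$ and $\mu\in P_n$.

\textup{(b)} For fixed $Z$, $J(w_\mu)$ is bounded independently of $n$ and $\mu$.
\end{proposition}

\begin{proof}
Put $e(z,s)=s^a(1+|z|+s)^{-ap}$, which tends to $0$ uniformly on $Q$. On the support of $1-\zeta$ we have $U_{ze_3,s}^p+|\nabla U_{ze_3,s}|^p\le Ce(z,s)$. Therefore $\|W_{z,s}\|^p$ and $|W_{z,s}|_q^q$ are both $A+O(e(z,s))$, and
\begin{equation}\label{single}
J(W_{z,s})\le1+Ce(z,s).
\end{equation}

Let $W_i=W_{z_i,s_i}$ with $(z_i,s_i)\in Q$, $i=1,2$, and let $h=|z_1-z_2|$. We claim that, for a small $h_0$ independent of $Z$ and all large $Z$,
\begin{equation}\label{pair}
I(t_1W_1\oplus t_2W_2)\le2\quad\text{for all }t_1,t_2\ge0
\end{equation}
in each of the two cases
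\[
\text{(1)}\quad \tfrac12\le s_1/s_2\le2,\ \ h\le s_1;\qquad\qquad\text{(2)}\quad s_1=s_2=\ell\le h\le h_0 .
\]
If some $t_i\notin[\frac12,2]$, then $I(t_iW_i)\le1-c$, and \eqref{pair} follows from \eqref{sub} and \eqref{single}. So let $t_1,t_2\in[\frac12,2]$. In case (1), the integral in \eqref{sub} is at least $c$ by scaling, and this suffices.

In case (2), consider the ball of radius $h/10$ centered at $\frac{z_1+z_2}2e_3$. There $\zeta=1$, and the vectors $g_i=t_i\nabla W_i$ make an angle of at least $2\pi/3$. The gradient of $t_1W_1\oplus t_2W_2$ is a combination of $g_1,g_2$ with coefficients in $[0,1]$, so its length is at most $\max_i|g_i|$. Thus we gain in \eqref{sub} a multiple of
\[
\int\min_i|g_i|^p\ge c\,\ell^ah^{N-(a+1)p}=c(\ell/h)^a.
\]
For small $h_0$ this exceeds the errors $C\ell^a$ in \eqref{single}. This proves \eqref{pair}.

Now divide $Q$ into cells. The bottom side is cut into $O(Z)$ intervals of length at most $h_0$, the vertical sides are cut dyadically in $s$, and the top side is one cell. Any two points of a cell fall under (1) or (2). Group the atoms of $\mu$ in each cell into pairs, with at most one left over. By \eqref{sub}, \eqref{single} and \eqref{pair},
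\[
J(w_\mu)\le n+C\sum_{\text{cells}}\sup e\le n+C\big(Z\ell^a+Z^{-a(p-1)}\big).
\]
This proves (a). For (b), note that $\|w_\mu\|\le\max_Q\|W_{z,s}\|$ and $|w_\mu|_{p,B_1}\ge\min_Q|W_{z,s}|_{p,B_1}>0$.
\end{proof}

We turn to the ring. Let $\Omega=\{|x_2|<x_1\tan\frac\pi k\}$ be the sector of points closest to $\xi_1$, and put
\[
V_{\delta,\rho}=\Big(\max_iU_{\xi_i,\delta}-U_{0,\delta}(\rho e_1)\Big)^+ .
\]
This function vanishes outside $\bigcup_iB_\rho(\xi_i)$.

\begin{lemma}\label{l:ring}
There are $M_0\ge2$ and $\kappa,c,C>0$, depending only on $N$ and $p$, such that for $k\ge3$ and $k\delta\le\kappa$,
\[
J(V_{\delta,\rho})\le\begin{cases}k\,(1+C(k\delta)^a)&\text{if }\rho\ge1/k,\\ k\,(1-c(k\delta)^a)&\text{if }\rho\ge M_0/(2k).\end{cases}
\]
\end{lemma}

\begin{proof}
In $\Omega$ the maximum equals $U_{\xi_1,\delta}$, and $\dist(\xi_1,\partial\Omega)$ is comparable to $1/k$. Also $U_{0,\delta}(\rho e_1)\int U_{0,\delta}^{q-1}\le C(\delta/\rho)^a$. Hence $V=V_{\delta,\rho}$ satisfies
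\[
|\nabla V|_{p,\Omega}^p\le A-c(k\delta)^a,\qquad |V|_{q,\Omega}^q\ge A-C(k\delta)^{\frac N{p-1}}-C(\delta/\rho)^a.
\]
Since $\frac N{p-1}>a$ and $J(V)=\frac kA\big(|\nabla V|_{p,\Omega}/|V|_{q,\Omega}\big)^N$, the lemma follows.
\end{proof}

\section{The removal of the obstacle}\label{sec:obs}
From now on $M=\max\{M_0,M_1\}$, where $M_1=M_1(N,p)$ is given by Lemma \ref{l:per}. Let $\Pi$ be the union of the boundaries of the $k$ sectors $g\Omega$, $g\in G_k$, and define
\[
\mcc=\Big\{|x''|<\frac Mk|x'|\Big\},\qquad \Sigma_0=\R^N\setminus\mcc,\qquad\Sigma_1=\Sigma_0\cup\Pi .
\]
Inequalities on $\Pi$ are understood in the sense of traces.

Throughout this section we use \emph{cell coordinates}: we dilate by the factor $k$ and move $k\xi_1$ to the origin. In these coordinates the geometry has a limit, which we label $k=\infty$:
\[
\Omega=\{|x_2|<\pi\},\qquad\mcc=\{|x''|<M\},\qquad\Gamma=\R e_2 .
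\]
The group $G_\infty$ is generated by $x''\mapsto-x''$ and the reflections in the planes $x_2\in\pi\Z$. We write $x^\perp=(x_1,x'')$.

Let $\Sigma\in\{\Sigma_0,\Sigma_1\}$ and $k\le\infty$. A \emph{$\Sigma$-solution} is a $G_k$-invariant $\phi\in W^{1,p}_{\rm loc}(\R^N)$, with $\nabla\phi\in L^p(\Omega)$ and $\phi\in L^q(\Omega)$, such that $\phi\ge0$ on $\Sigma$ and
\begin{equation}\label{obs}
-\Delta_p\phi\ge|\phi|^{q-2}\phi,\qquad-\Delta_p\phi^+\le(\phi^+)^{q-1}\qquad\text{in }\R^N,
\end{equation}
with equality in the first relation outside $\Sigma$. By \eqref{obs}, both $\phi^+$ and $\phi^-$ are subsolutions, and $\phi$ solves the equation in every open set where $\phi\ge0$.

\begin{proposition}\label{p:obs}
Let $k_j\to\infty$, where the value $k_j=\infty$ is allowed. Let $\phi_j$ be $\Sigma_0$- or $\Sigma_1$-solutions for $k=k_j$, such that $|\phi_j\one_\Omega+U_{0,\delta_j}|_q\to0$. Then $\delta_j\to0$ and $\delta_j^\alpha\phi_j(\delta_j\,\cdot)\to-U$ in $C^1_{\rm loc}$. Moreover, for large $j$:
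\begin{itemize}
\item[(a)] $k_j<\infty$ and $\phi_j$ solves \eqref{eq};
\item[(b)] $\phi_j>0$ where $\dist(\cdot,\Gamma)\ge M$;
\item[(c)] $|\phi_j^-|_{q,\Omega}^q\ge A-o(1)\,|\phi_j^+|_{q,\Omega}^q$.
\end{itemize}
\end{proposition}

The obstacle provides a Sobolev inequality on one sector that is uniform in $k$. Let $v$ be $G_k$-invariant and vanish outside $\mcc$. Multiply it by an angular cutoff that equals $1$ on $\Omega$ and is supported in three sectors. The error is controlled by Poincar\'e's inequality in $x''$, so
\begin{equation}\label{sob}
|v|_{q,\Omega}\le C|\nabla v|_{p,\Omega},\qquad C=C(N,p).
\end{equation}
Testing with $v$, we see that if $v$ is also a nonzero subsolution of finite energy in $\Omega$, then
\begin{equation}\label{gap}
|v|_{q,\Omega}\ge c(N,p)>0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:obs}]
It suffices to prove the assertions along a subsequence. The sector $\Omega$ lies in a half-space whose boundary is within distance $\pi$ of the origin, so $\delta_j\to0$. The $C^1_{\rm loc}$ convergence follows from the $L^q$ convergence, Lemma \ref{l:reg} and the $C^{1,\gamma}$ estimates.

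\medskip\noindent\textbf{Step 1. Decay.}
Put $v_j=\phi_j^-$. By Lemma \ref{l:weak}, $\delta_j^{-a/p}v_j$ is bounded in the weak Lebesgue space $L^{N/a,\infty}(\Omega)$. Lemma \ref{l:reg} with $t<N/a$ then gives
\begin{equation}\label{dec}
v_j(x)\le C\delta_j^{a/p}\min\{|x|,1\}^{-a}
\end{equation}
on any given bounded part of $\Omega$, for large $j$.

\medskip\noindent\textbf{Step 2. The limit pole.}
Let $R_j=\sup\{R\le1:\phi_j<0\text{ in }B_R\}$. Then $R_j/\delta_j\to\infty$. Outside the rescaled set $\Sigma$, the function $H_j(x)=-\delta_j^{-a/p}R_j^a\phi_j(R_jx)$ solves
\[
-\Delta_pH_j=b_j|H_j|^{p-2}H_j,\qquad b_j(x)=|R_j^\alpha\phi_j(R_jx)|^{q-p}.
\]
Away from the vertices, $b_j\to0$ locally uniformly by Lemma \ref{l:reg}, and $H_j$ is locally bounded above by \eqref{dec}. Also $H_j\ge0$ on $\partial B_1$. Harnack's inequality for $C-H_j$ shows that $H_j$ converges in $C^1_{\rm loc}$ to a $p$-harmonic function $H$. The convergence holds in the component containing $B_1\setminus\{0\}$ of the limiting complement of $\Sigma$ and the vertices.

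We have $0\le H\le C|x|^{-a}$ in $B_1$. Since $a(q-1)>N$, \eqref{dec} and dominated convergence give, for $r<1$,
\[
-\int_{\partial B_r}|\nabla H|^{p-2}H_r=\lim_j\delta_j^{-\alpha}\int_{B_{rR_j}}v_j^{q-1}=\int_{\R^N}U^{q-1}.
\]
Moreover $\mathcal P(H,r)=0$ by \eqref{poh}. Thus $H$ is balanced in the sense of Appendix \ref{sec:pole}. Let $\Phi=b|x|^{-a}$ be as defined there.

Suppose $R_j\to0$. Then $H$ is defined in $\R^N\setminus\{0\}$, satisfies $H\le C|x|^{-a}$, and has a zero on $\partial B_1$. Comparison with $(1+t)\Phi+t$, $t\downarrow0$, gives $H\le\Phi$. Lemma \ref{l:bal} yields $H\equiv\Phi$, which is impossible.

Hence $R_j\ge c$, and we may redefine $H_j=-\delta_j^{-a/p}\phi_j$. Its limit $H$ is again balanced. By \eqref{dec} and Caccioppoli's inequality, $H_j^+$ is bounded in $W^{1,p}_{\rm loc}$ away from the vertices, so $H^+$ has zero trace on the limit of $\Sigma$. By the weak Lebesgue bound and Lemma \ref{l:reg}, $H^+\to0$ at infinity in $\Omega\cap\mcc$.

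If $\Sigma=\Sigma_1$, comparison in $\Omega\cap\mcc$ gives $H\le\Phi$. Then $H\equiv\Phi$ there, contradicting the zero trace. So $\Sigma=\Sigma_0$.

\medskip\noindent\textbf{Step 3. The obstacle is not touched.}
Now $H$ is $G_\infty$-invariant and $p$-harmonic in $\mcc\setminus2\pi\Z e_2$. By Lemma \ref{l:bal}, $\max_{\partial B_1}H>0$. By the maximum principle, $H\le\max_{\partial B_1}H$ outside the unit balls around the poles. Lemma \ref{l:per}(b) provides $R\in(2,M-1)$ with $H<0$ on $\{|x^\perp|=R\}$.

Thus, for large $j$, $\phi_j>0$ near the boundary of the tube $T_j=\{\dist(\cdot,\Gamma)<R\}$, whose closure lies in $\mcc$. The function $v_j\one_{\R^N\setminus T_j}$ is a subsolution that tends to $0$ in $L^q(\Omega)$, so it vanishes by \eqref{gap}. Consequently $\phi_j\ge0$ outside $T_j$, and $\phi_j$ solves the equation in all of $\R^N$. The strong maximum principle gives (b).

\medskip\noindent\textbf{Step 4. The case $k_j=\infty$ does not occur.}
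Suppose it does. By Lemma \ref{l:reg}, $m_j=\sup\phi_j^+\to0$. Choose $y_j$ with $\phi_j(y_j)\ge m_j/2$, and set $\psi_j(x)=m_j^{-1}\phi_j(y_j+m_j^{-1/\alpha}x)$. These functions solve the same equation, and their period in $x_2$ tends to $0$. They satisfy $\psi_j\le1$, and $\psi_j\ge0$ outside a tube whose radius tends to $0$. The local bound for subsolutions gives $\int_{B_1}\psi_j^+\ge c$.

In the limit we obtain a bounded positive solution of $-\Delta_p\psi=\psi^{q-1}$ in $\R^{N-1}$ with at most one point removed. If $p<N-1$, the point is removable. Since $q<\frac{(N-1)p}{N-1-p}$, this contradicts the theorem of Serrin \& Zou \cite{SZ} that there are no positive entire solutions for subcritical exponents. If $p\ge N-1$, comparison with the fundamental solution, which is unbounded at infinity, gives $\psi\ge c>0$ outside a ball. Then $-\Delta_p\psi\ge c$ on arbitrarily large balls, contradicting $\psi\le1$. This proves (a).

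\medskip\noindent\textbf{Step 5. Proof of \textup{(c)}.}
Let $h_j=\sup_{\Omega\setminus B_1}v_j\le C\delta_j^{a/p}$. The function $z_j=(v_j-h_j)^+\one_\Omega$ lies in $D$, and
\[
\|z_j\|^p\le|\nabla v_j|_{p,\Omega}^p=|v_j|_{q,\Omega}^q,\qquad
|z_j|_q^q\ge|v_j|_{q,\Omega}^q-qh_j\int_\Omega v_j^{q-1}\ge|v_j|_{q,\Omega}^q-C\delta_j^a .
\]
Since $J(z_j)\ge1$, we get $|v_j|_{q,\Omega}^q\ge A-C\delta_j^a$. On the other hand, $|\phi_j^+|_{q,\Omega}^q=\delta_j^a|\nabla H_j^-|_{p,\Omega}^p$. It remains to show that $|\nabla H_j^-|_{p,\Omega}\to\infty$. Suppose that this sequence is bounded.

By Step 3 and Harnack's inequality, $H_j\to H$ in all of $\R^N\setminus2\pi\Z e_2$, and $H\le0$ for $|x^\perp|\ge R$. The flux of $H$ through $S_r=\Omega\cap\{|x^\perp|=r\}$ is a nonzero constant. H\"older's inequality gives $\int_{S_r}|\nabla H|^p\ge c\,r^{-(N-2)/(p-1)}$. If $p\ge N-1$, this is not integrable at infinity, a contradiction.

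If $p<N-1$, we use Hardy's inequality $\int|w|^p\dist(\cdot,\Gamma)^{-p}\le C\|w\|^p$, whose constant does not depend on the radius of the circle $\Gamma$. With symmetry and Fatou's lemma, it yields $H^-/|x^\perp|\in L^p(\Omega)$. This contradicts Lemma \ref{l:per}(a).
\end{proof}

Arguing by contradiction, we obtain $\theta_0>0$ such that, for all large $k\le\infty$ and either choice of $\Sigma$,
\begin{equation}\label{free}
\phi\text{ is a $\Sigma$-solution and }\inf_{\delta>0}|\phi\one_\Omega+U_{0,\delta}|_q\le\theta_0
\quad\Longrightarrow\quad k<\infty\text{ and $\phi$ solves \eqref{eq}}.
\end{equation}
We shall decrease $\theta_0$ below, in a way that depends only on $N$ and $p$.

\section{Localization and compactness}\label{sec:loc}
We return to the original coordinates. Define the closed convex cones
\[
\mck=\{u\in D:\ u\text{ is $G_k$-invariant},\ u\ge0\text{ on }\Sigma_0\},\qquad\mcf=\{u\in\mck:\ u\ge0\text{ on }\Sigma_1\}.
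\]
Put $(\mck_u,\Sigma_u)=(\mcf,\Sigma_1)$ if $u\in\mcf$, and $(\mck_u,\Sigma_u)=(\mck,\Sigma_0)$ otherwise. For $u\in\mck\setminus\{0\}$ define
\begin{align*}
\sfs(u)&=\sup\{-J'(u)z:\ z=t(y-u),\ t\ge0,\ y\in\mck_u,\ \|z\|\le\|u\|\},\\
d(u)&=\inf_{r,\delta>0}\Big|\,(kA)^{1/p}\frac{\nabla u}{\|u\|}\one_\Omega+\nabla U_{re_1,\delta}\Big|_p .
\end{align*}
Both quantities are invariant under dilations and multiplication by positive numbers. On the unit sphere, $d$ is Lipschitz with constant $A^{1/p}$, for every $k$.

Let $z\in D$ satisfy $\tu+z\ge0$ on $\Sigma_u$, and let $\bar z$ be its average over $G_k$. Then $\tu+\bar z\in\mck_u$, so
\begin{equation}\label{vi}
I'(\tu)z=I'(\tu)\bar z\ge-\sfs(u)\,\|\bar z\|/\|\tu\| .
\end{equation}

Fix $\theta\in(0,\theta_0]$. There is $\eta>0$, independent of $k$, such that
\begin{equation}\label{close}
d(u)\le3\eta,\quad|J(u)-k|\le\eta k\quad\Longrightarrow\quad|\tu\one_\Omega+U_{re_1,\delta}|_q\le\theta\ \text{ for some }r,\delta>0 .
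\end{equation}
Indeed, suppose $d(u_j)\to0$ and $J(u_j)/k_j\to1$. After rescaling, $\one_\Omega\nabla\tu_j\to-\nabla U$ in $L^p$, and the convex sets $\Omega$ exhaust $\R^N$. Then $\tu_j\one_\Omega\rightharpoonup-U$ in $L^q$. The norms converge too, so the convergence is strong.

\begin{proposition}\label{p:slope}
There is $c_1>0$ such that, for all large $k$,
\[
\eta/2\le d(u)\le3\eta,\quad|J(u)-k|\le c_1k\quad\Longrightarrow\quad\sfs(u)\ge c_1k .
\]
\end{proposition}

\begin{proof}
Otherwise there are $k_j\to\infty$ and $u_j=\tu_j$ with $d(u_j)\in[\eta/2,3\eta]$, $J(u_j)/k_j\to1$ and $\sfs(u_j)=o(k_j)$. If $z$ is supported in a bounded number of sectors, then $\|\bar z\|\le Ck_j^{1/p-1}\|z\|$, and \eqref{vi} gives $I'(u_j)z\ge-o(1)\|z\|$. So Lemma \ref{l:lim} applies to the two rescalings below.

Take $r_j,\delta_j$ from \eqref{close}, and dilate so that $r_j=1$. The sequence $k_j\delta_j$ is bounded, since most of the mass of $U_{e_1,\delta_j}^q$ lies in $\Omega$. If it has a positive limit, then in cell coordinates $u_j$ converges weakly to a $\Sigma$-solution with $k=\infty$. This contradicts \eqref{free}.

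If $k_j\delta_j\to0$, then $\delta_j^\alpha u_j(e_1+\delta_j\,\cdot)$ converges weakly in $W^{1,p}_{\rm loc}$ to a solution $\phi$ of \eqref{eq} with $|\phi+U|_q\le\theta$. By Lemma \ref{l:sob}, $\phi^+=0$. So $-\phi$ is a bubble, centered on $\R e_1$ by symmetry. Since $|\nabla u_j|_{p,\Omega}^p\to A=\|\phi\|^p$, the gradients restricted to the sector converge strongly. Thus $d(u_j)\to0$, a contradiction.
\end{proof}

Choose $Z_0$ so that $J(w_\mu)\le n+\ep$ for all $Z\ge Z_0$, $n\ge1$ and $\mu\in P_n$. Then choose an integer $n_0\ge2$ so that
\begin{equation}\label{n0}
J(w_\mu)\le n_0-1\quad\text{for $Z=Z_0$ and all $\mu$}.
\end{equation}
These choices are possible by Proposition \ref{p:pos}, and they do not depend on $\theta$ or $k$. Put
\[
c_*=\begin{cases}k+1+3\ep&\text{if }p\le N-1,\\ k+n_0&\text{if }p>N-1.\end{cases}
\]
We now fix $k$, large in terms of $\ep$ and $\theta$. Our aim is to contradict the following hypothesis.
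\begin{itemize}
\item[(H)] There is no $G_k$-invariant solution $\phi$ of \eqref{eq} with $J(\phi)\le c_*$ and $|\phi\one_\Omega+U_{e_1,\delta}|_q\le\theta$ for some $\delta>0$.
\end{itemize}

\begin{proposition}\label{p:ps}
Assume \textup{(H)}. Let $u_j=\tu_j\in\mck$ satisfy $d(u_j)\le3\eta$, $\sfs(u_j)\to0$ and $J(u_j)\to c\in[k,c_*]$. Then $n=c-k$ is an integer. After dilations about the origin, $(u_j^-)^q\,dx$ converges narrowly to the measure with mass $A$ at each of $\xi_1,\dots,\xi_k$. Moreover, up to $o(1)$ in $L^q$, $u_j^+$ is a sum of $n$ bubbles centered on the axis, which correspond to different profiles.
\end{proposition}

\begin{proof}
Take $r_j=1$ and $\delta_j$ as in \eqref{close}. By \eqref{vi} and Lemma \ref{l:lim}, every profile $\phi$ satisfies \eqref{obs}. Hence $|\phi|_q^q\ge A$, and there are finitely many profiles.

If $\delta_j\not\to0$, the weak limit of $u_j$ is a $\Sigma$-solution. By \eqref{free} it violates (H). So $\delta_j\to0$. As in the previous proof, the $k$ profiles with parameters $(\xi_i,\delta_j)$ are negative bubbles. Since $|u_j|_q^q\le k(A^{1/q}+\theta)^q$, the other profiles have total mass $\sum|\phi|_q^q\le C\theta k$.

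Let $\phi$ be one of them, with parameters $(y_j,\lambda_j)$. If $|y_j'|/\lambda_j\to\infty$, rotations produce $k$ different profiles of mass at least $A$. This is impossible for small $\theta_0$. So we can take $y_j$ on the axis. If $|y_j|/\lambda_j\to\infty$, the rescaled cones $\mcc$ leave every compact set, and $\phi\ge0$. Otherwise we can take $y_j=0$. Then $\phi\in\mck$, and $\phi^-=0$ by \eqref{gap}, again for small $\theta_0$. In both cases $\phi$ is a nonnegative solution, hence a bubble, and its center lies on the axis by symmetry. Lemma \ref{l:prof} completes the proof.
\end{proof}

We shall work in the set
\[
\mcn=\Big\{u\in\mck\setminus\{0\}:\ J(u)+(n_0+2)\min\big\{1,(d(u)/\eta-1)^+\big\}<k+n_0+1\Big\}.
\]
It contains $\{J<k-1\}$ and $\{d\le\eta,\ J<k+n_0+1\}$. Its points with $J\ge k-1$ satisfy $d<2\eta$. Write $\mcn^c=\mcn\cap\{J<c\}$ and $c^+=\min\{c+1,c_*\}$. For a level $c=k+n<c_*$ with $n\ge1$, and for small $\sigma>0$, put
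\begin{gather*}
K_\sigma=\{u\in\mck:\ \|u\|=1,\ d(u)\le3\eta,\ |J(u)-c|\le\sigma,\ \sfs(u)\le\sigma\},\\
\mathcal V_\sigma=\{u\in\mcn:\ \dist(u/\|u\|,K_\sigma)<2\sigma\}.
\end{gather*}
By Proposition \ref{p:slope}, $d<\eta/2$ on $K_\sigma$. We call $h:\mcn\to\mcn$ a \emph{deformation} if it is homotopic to the identity through maps of $\mcn$ that preserve $\mcf$ and do not increase $J$.

\begin{lemma}\label{l:def}
Assume \textup{(H)}. For each $c'<c^+$ there is a deformation $h$ with $h(\mcn^{c'})\subset\mcn^c\cup\mathcal V_\sigma$. It moves $u/\|u\|$ by at most $\sigma$ whenever $J(u)\le c+\sigma^2/8$.
\end{lemma}

\begin{proof}
Let $O$ be a relatively open subset of the unit sphere of $\mck$, and let $g>0$ be continuous on $O$ with $g<\sfs$. For $u_0\in O$ there are $t>0$ and $y\in\mck_{u_0}$ such that $z(u)=t(y-u)$ satisfies
\[
\|z(u)\|\le2,\qquad J'(u)z(u)\le-g(u)
\]
in a neighborhood of $u_0$. If $u_0\notin\mcf$, we take this neighborhood disjoint from $\mcf$. A partition of unity gives a locally Lipschitz field on $O$ with the same bounds. Multiply it by a locally Lipschitz cutoff supported in $O$, and extend it homogeneously of degree one. The resulting flow is global, and it preserves the convex sets $\mck$ and $\mcf$ because the field points into them \cite{Br}. It moves $u/\|u\|$ with speed at most $4$ times the cutoff.

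We use this construction in subsets $O$ of $\{d<3\eta,\ k<J<c_*\}$ on which $\sfs$ exceeds a small constant $\sigma'$. By Proposition \ref{p:slope}, we can take $g\ge\sigma'$ with $g\ge c_1k/2$ where $\eta\le d\le2\eta$. For large $k$ we have $c_1k/2\ge4A^{1/p}(n_0+2)/\eta$. Then the function defining $\mcn$ does not increase along the flow, so $\mcn$ is preserved.

By Proposition \ref{p:ps}, $\sfs$ is bounded away from $0$ when $d\le3\eta$ and $J$ ranges in a compact subset of $(c,c^+)$. A first flow therefore takes $\mcn^{c'}$ into $\mcn^{c+\sigma^2/4}$ and fixes $\{J\le c+\sigma^2/8\}$. For the second flow take $\sigma'=\sigma$, with a cutoff equal to $1$ where $d\le2\eta$, $|J-c|\le\sigma/2$ and $\dist(\cdot,K_\sigma)\ge\sigma$. Run it for time $\sigma/4$. A trajectory from $\mcn^{c+\sigma^2/4}$ that ends outside $\mcn^c\cup\mathcal V_\sigma$ stays where the cutoff equals $1$. Along it $J$ drops by at least $\sigma^2/4$, which is absurd.
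\end{proof}

\section{Existence of solutions}\label{sec:ex}
We first describe the parameter spaces. A measure in $P_n$ can be viewed as a measure on the half $\{z\ge0\}$ of $Q$. We identify this half with $[0,1]$, so that $0$ corresponds to the point $(0,\ell)$. Interior atoms count twice, and atoms at the ends count once.

We use the classical theorem on principal representations \cite{KS}. The moments of orders $1,\dots,n-1$ of the probability measures on $[0,1]$ fill a convex body in $\R^{n-1}$. Its boundary points correspond bijectively to the measures in $P_{n-1}$. Each interior point corresponds to exactly two measures in $P_n$, one with an atom at $0$ and one without.

It follows that $P_n$ is an $(n-1)$-sphere with equator $P_{n-1}$. Its closed hemispheres are $P_n^1$, whose interior points have an atom at $0$, and $P_n^0$, whose interior points have none. Form the joins
\[
Y_n=P_n*[0,1],\qquad Y_n^i=P_n^i*[0,1],\qquad Y_0=[0,1].
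\]
These are balls of dimension $n+1$, and
\begin{equation}\label{bdry}
\partial Y_n=P_n*\{0,1\},\qquad\partial Y_n^i=Y_{n-1}\cup(P_n^i*\{0,1\}).
\end{equation}

For small $\delta_0\le k^{-2}$, define a path $v_\tau=V_{\delta,\rho}$, $\tau\in[0,1]$, in two stages. First keep $\delta=\delta_0$ and increase $\rho$ from $1/k$ to $M/(2k)$. Then keep $\rho$ fixed and increase $\delta$ to $\kappa/k$. Each $v_\tau$ vanishes outside $\mcc\cap\{\zeta=0\}$, and $-v_0\in\mcf$. By Lemma \ref{l:ring},
\[
J(v_\tau)\le k+\ep,\qquad J(v_1)\le k-n_0-1 .
\]
For $Z\ge Z_0$ define
\[
f\big((1-t)\mu+t\tau\big)=(1-t)w_\mu-tv_\tau,\qquad\mcb=\mcn\cap\big(\mcf\cup\{J\le k-1\}\big).
\]

\begin{lemma}\label{l:in}
Let $w\in\mck$ be nonnegative and vanish on $\{\zeta=0\}$, with $J(w)\le n_0$. If $k$ is large, then $u=(1-t)w-tv_\tau$ lies in $\mcn$ for all $t,\tau\in[0,1]$. It lies in $\mcb$ if $\tau\in\{0,1\}$.
\end{lemma}

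\begin{proof}
We have $J(u)<k+n_0+1$. So it suffices to show that $d(u)\to0$ as $k\to\infty$, uniformly among those $u$ with $J(u)\ge k-1$. Write $\tu=t_1w-t_2v_\tau$. Then $I(t_1w)+I(t_2v_\tau)\ge k-1$. Hence $I(t_1w)\ge-2$, and this bounds $\|t_1w\|$ because $J(w)\le n_0$. Also $I(t_2v_\tau)/k\to1$. By Lemma \ref{l:ring}, this forces $k\delta\to0$ and then $t_2\to1$. Thus $d(u)\to0$. Finally, $u\in\mcf$ if $\tau=0$, and $J(u)\le k-1$ if $\tau=1$.
\end{proof}

If $c=k+n<c_*$, then $J\circ f\le c+2\ep<c^+$ on $Y_n$. So $f$ defines a class
\[
\omega_n=f_*[Y_n]\in H_{n+1}\big(\mcn^{c^+},\ \mcb\cap\mcn^{c^+}\big).
\]
This class does not change when we increase $Z$ or decrease $\delta_0$.

\begin{proposition}\label{p:top}
Assume \textup{(H)}. Then $\omega_n\ne0$ for every $n\ge0$ with $k+n<c_*$.
\end{proposition}

The proof needs two lemmas. Fix $n\ge1$ with $c=k+n<c_*$. If $u^-\ne0$, define $r(u)>0$ by
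\[
\int_{\R^N}\frac{|x|-r(u)}{|x|+r(u)}\,(u^-)^q\,dx=0 .
\]
Let $\nu(u)$ be the image of $A^{-1}(\tu^+)^q\,dx$ under $x\mapsto x/r(u)$. We regard it as a measure on the sphere $\R^N\cup\{\infty\}$, and we use the bounded Lipschitz distance between such measures.

Consider the sums of $n$ unit point masses, placed on the axis or at $\infty$, that are invariant under $x\mapsto-x$. For $i=0,1$, let $\mcz^i$ consist of those whose mass at the origin is congruent to $i$ modulo $2$. Atoms can approach the origin only in pairs, so $\mcz^0$ and $\mcz^1$ are disjoint compact sets. Put
\[
3\gamma=\dist(\mcz^0,\mcz^1),\qquad\psi(u)=\dist(\nu(u),\mcz^0),\qquad\mcm_\sigma=\mathcal V_\sigma\cap\{\gamma<\psi<2\gamma\}.
\]
For small $\sigma$, the function $\psi$ is defined and continuous on $\mathcal V_\sigma$. As $\sigma\to0$, we let $Z\to\infty$ and $\delta_0\to0$ so fast that $J\circ f\le c+\sigma^2/8$ on $Y_n$.

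\begin{lemma}\label{l:par}
Let $\sigma$ be small, and let $h$ be any deformation as in Lemma \ref{l:def}. Let $y\in Y_n$ satisfy $J(hf(y))\ge c$. Then $\psi(hf(y))<\gamma$ if $y\in Y_n^0$, and $\psi(hf(y))>2\gamma$ if $y\in Y_n^1$.
\end{lemma}

\begin{proof}
Take a sequence $\sigma\to0$ and such points $y\in Y_n^i$, and put $u=f(y)$. Write $\tu=w-tv_\tau$ with $w=t_1W_1\oplus\dots\oplus t_mW_m$, where the $W_l$ correspond to the $m\le n$ atoms of $\mu$. By \eqref{sub},
\[
c\le I(\tu)\le\sum_lI(t_lW_l)+I(tv_\tau)\le m+k+o(1).
\]
Hence $m=n$, each $t_l\to1$, and $\int\big(w^q-\sum_l(t_lW_l)^q\big)\to0$. Also $I(tv_\tau)\to k$, so that $\delta\to0$, $t\to1$ and $r(u)\to1$.

As $Z\to\infty$, each measure $A^{-1}W_l^q\,dx$ converges to a unit point mass on the axis or at $\infty$. The atom $(0,\ell)$ gives a mass at the origin, the atom $(0,Z)$ gives a mass at $\infty$, and the other atoms come in symmetric pairs. So $\nu(u)$ converges to an element of $\mcz^i$. Since $h$ moves $u/\|u\|$ by at most $\sigma$, $\nu(h(u))$ has the same limit.
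\end{proof}

\begin{lemma}\label{l:ret}
Assume \textup{(H)}, and let $\sigma$ be small. For every compact set $E\subset\mcm_\sigma$ there is a deformation $\varrho$ with $\varrho(E)\subset\mcf$.
\end{lemma}

\begin{proof}
Let $u=\tu\in\mcm_\sigma$, and consider the convex functional
\[
\Psi_u(y)=\frac1p\|y\|^p-\int_{\R^N}|u|^{q-2}uy .
\]
If $\Psi_u(y)\le\Psi_u(u)$, then $y\ne0$, and Young's and H\"older's inequalities give
\[
\|u\|^{p-1}\|y\|\le\frac1p\|y\|^p+\frac1{p'}\|u\|^p\le|u|_q^{q-1}|y|_q .
\]
Hence $J(y)\le J(u)$. By uniform convexity, $\Psi_u$ has a unique minimizer $y(u)$ on $\mcf$, which depends continuously on $u$. We claim that, for small $\sigma$,
\begin{equation}\label{comp}
\Psi_u(y(u))\le\Psi_u(u).
\end{equation}

Suppose this fails along a sequence $u_j\in\mcm_{\sigma_j}$ with $\sigma_j\to0$. Dilate so that $r(u_j)=1$. The conclusion of Proposition \ref{p:ps} holds for $u_j$. If the parameters of all $n$ positive bubbles left every compact set, then $\nu(u_j)$ would converge to an element of $\mcz^0\cup\mcz^1$. This is excluded by $\gamma<\psi(u_j)<2\gamma$. So one of these bubbles converges to a bubble $W$. Therefore $u_j\to W$ in $L^q(\mco)$, where
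\[
\mco=\bigcup_i\{1/k<|x-\xi_i|<2/k\}.
\]
Moreover, $u_j^-\to0$ in $L^q$ outside $\bigcup_iB_{1/k}(\xi_i)$.

Drop the index $j$. Let $0\le\beta\le\beta_0:=\inf_\mco W$ and $g=(\beta-u)^+$. Let $0\le\chi\le1$ be a $G_k$-invariant cutoff supported in $\mco$ and equal to $1$ near the spheres $|x-\xi_i|=\frac3{2k}$. The function $y_1=u+\chi^pg$ is nonnegative near these spheres. So the part $z$ of $y_1^-$ lying outside them belongs to $D$, and $y=y_1+z\in\mcf$.

On $\{g>0\}$ we have $y_1=\beta-(1-\chi^p)g$. By convexity,
\[
|\nabla y_1|^p\le(1-\chi^p)|\nabla g|^p+p^pg^p|\nabla\chi|^p\quad\text{on }\{g>0\}.
\]
Also $u^-\le g$, and $u^-=z+\chi^pg$ where $z>0$. It follows that
\[
-\int|u|^{q-2}u\,(y-u)\le\int(u^-)^{q-p}(\chi g+z)^p\le o(1)\big(\|\chi g\|^p+\|z\|^p\big),
\]
uniformly in $\beta$ and $\chi$. For large $j$ we therefore have
\begin{equation}\label{cacc}
0<\Psi_u(y)-\Psi_u(u)\le-\frac1{2p}\int\chi^p|\nabla g|^p+C\int g^p|\nabla\chi|^p .
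\end{equation}
Thus $(\beta-u)^+$ satisfies Caccioppoli's inequality for all $\beta\in[0,\beta_0]$ and all such $\chi$. Since $|(\beta_0-u)^+|_{p,\mco}\to0$, De Giorgi's iteration on nested annuli gives $u\ge\beta_0/2$ in a fixed neighborhood of the spheres. Take $\beta=0$ and $\chi$ supported in that neighborhood. Then the right-hand side of \eqref{cacc} vanishes, a contradiction. This proves \eqref{comp}.

By \eqref{comp} and convexity, $J\le J(u)$ on the segment from $u$ to $y(u)$. Since $u/\|u\|$ is within $2\sigma$ of $K_\sigma$, and $y(u)\in\mcf$ is bounded, \eqref{vi} gives $I'(u)(y(u)-u)\ge-o(1)$ as $\sigma\to0$. Now $\Psi_u'(u)=\frac ANI'(u)$, so \eqref{comp} and uniform convexity yield $\|y(u)-u\|\to0$. Hence $d<\eta$ on the segment, and the segment lies in $\mcn$.

Extend $y$ homogeneously of degree one. Let $\varphi:\mcn\to[0,1]$ be continuous, supported in $\mcm_\sigma$ and equal to $1$ on $E$. Then $\varrho(u)=u+\varphi(u)(y(u)-u)$ is the required deformation.
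\end{proof}

\begin{proof}[Proof of Proposition \ref{p:top}]
We use induction on $n$.

\medskip\noindent\textbf{The case $n=0$.}
Put $\vartheta(v)=|v|_q^q/\|v\|^p$ and $\vartheta(0)=0$. This function is continuous on $D$, and $\vartheta(\tu)=1$ is a weighted mean of $\vartheta(\tu^+)$ and $\vartheta(\tu^-)$.

Let $u\in\mcf\setminus\{0\}$. Then $\tu^-$ splits into $k$ congruent pieces, each lying in $D$. By Lemma \ref{l:sob}, $\vartheta(\tu^-)\ge\vartheta(\tu^+)$ implies $J(u)\ge k$, and equality implies $J(u)\ge k+1$. Therefore $\{u\in\mcf:\vartheta(\tu^-)>\vartheta(\tu^+)\}$ meets $\mcb\cap\mcn^{k+1}$ in a relatively open and closed set. This set contains $-v_0$ but not $-v_1$. So $\partial\omega_0\neq0$.

\medskip\noindent\textbf{The inductive step.}
Let $n\ge1$ and $c=k+n<c_*$, and suppose $\omega_n=0$. We show that $\omega_{n-1}=0$. Fix a small $\sigma$, with the corresponding $Z$ and $\delta_0$. Triangulate the balls in \eqref{bdry} compatibly, and regard them as chains. By Lemma \ref{l:def}, there are a chain $S$ and a chain $R$ in $\mcb$ such that
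\begin{equation}\label{chain}
\partial S=hfY_n^0+hfY_n^1+R,
\end{equation}
and all these chains are supported in $\mcn^c\cup\mathcal V_\sigma$. After subdivision, each simplex either lies in $\mcn^c$, or lies in $\mathcal V_\sigma$ with the oscillation of $\psi$ on it less than $\gamma/2$.

Let $\Theta$ be the linear map on chains that keeps the simplices lying in $\mathcal V_\sigma$ and meeting $\{\psi\le3\gamma/2\}$, and discards all others. Modulo chains in $\mcn^c$, Lemma \ref{l:par} gives
\[
\Theta hfY_n^0=hfY_n^0,\qquad\Theta hfY_n^1=0 .
\]
A simplex in $\mathcal V_\sigma$ contributes to $\partial\Theta S-\Theta\partial S$ only if it meets $\{\psi=3\gamma/2\}$. It then lies in $\mcm_\sigma$ or in $\mcn^c$. Applying $\Theta$ to \eqref{chain}, we obtain
\[
hfY_n^0=\partial\Theta S+S_1+S_2+\Theta R,
\]
with $S_1$ in $\mcn^c$ and $S_2$ in $\mcm_\sigma$.

Apply the deformation $\varrho$ of Lemma \ref{l:ret}, with $E$ the support of $S_2$. The chains $\varrho S_2$ and $\varrho\Theta R$ lie in $\mcb$. Taking boundaries and using \eqref{bdry}, we find that
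\[
\varrho hfY_{n-1}+\partial(\varrho S_1)
\]
is a chain in $\mcb$. Both $\varrho hfY_{n-1}$ and $\varrho S_1$ are chains in $\mcn^c$. So $\varrho hfY_{n-1}$ represents zero in $H_n(\mcn^c,\mcb\cap\mcn^c)$. Deformations induce the identity on this group. Hence $\omega_{n-1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that (H) is false.

Let $p\le N-1$. We let the scale of the positive bubble vary freely, and consider
\[
(1-t)W_{0,s}-tv_\tau,\qquad s\in[\ell,Z],\quad t,\tau\in[0,1].
\]
By \eqref{cap} and Lemma \ref{l:in}, this defines a map of the ball $[\ell,Z]*[0,1]$ into $\mcn^{c_*}$. The boundary of this ball consists of $Y_1$, on which the map equals $f$, and of $[\ell,Z]*\{0,1\}$, which is mapped into $\mcb$. So $\omega_1=0$.

Let $p>N-1$, and take $Z=Z_0$. By \eqref{n0} and Lemma \ref{l:in}, $f$ maps $Y_{n_0}^0$ into $\mcn^{k+n_0}$, and it maps $P_{n_0}^0*\{0,1\}$ into $\mcb$. By \eqref{bdry}, $\omega_{n_0-1}=0$.

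In both cases Proposition \ref{p:top} shows that (H) fails for all $k\ge k_0(\ep,\theta)$. Let $\theta=\theta_k$ tend to $0$ slowly. If $p\le N-1$, let $\ep=\ep_k$ tend to $0$ slowly as well. Otherwise keep $\ep$, and hence $n_0$, fixed. We obtain solutions $u_k$ with $J(u_k)\le c_*$ to which Proposition \ref{p:obs} applies in cell coordinates. This gives (i) and (ii), and so $u_k$ changes sign.

Since $u_k$ is a solution, $AJ(u_k^\pm)=|u_k^\pm|_q^q$. Proposition \ref{p:obs}(c) therefore gives
\[
k+(1-o(1))\,J(u_k^+)\le J(u_k)\le c_* .
\]
As $J(u_k^+)\ge1$, this proves (iii). If $p\le N-1$, it also shows that $J(u_k)=k+1+o(1)$ and $J(u_k^+)\to1$. By Lemma \ref{l:sob}, $\|u_k^+-U_{y_k,\lambda_k}\|\to0$ for some $y_k$ and $\lambda_k$. The $G_k$-invariance forces $|y_k|/\lambda_k\to0$, and (iv) follows.
\end{proof}

\appendix
\section{$p$-harmonic functions with poles}\label{sec:pole}
Let $\Phi(x)=b|x|^{-a}$, where $b>0$ is chosen so that $-\int_{\partial B_r}|\nabla\Phi|^{p-2}\Phi_r=\int_{\R^N}U^{q-1}$. Let $H$ be $p$-harmonic in a punctured ball around $0$. We call $H$ \emph{balanced} if
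\begin{itemize}
\item[-] $0\le H\le C|x|^{-a}$ near $0$;
\item[-] $H$ has the same flux as $\Phi$ through $\partial B_r$;
\item[-] $\mathcal P(H,r)=0$.
\end{itemize}
The last two conditions do not depend on $r$. By Kichenassamy \& V\'eron \cite[Theorem 1.1]{KV}, the first two imply that $H-\Phi$ is bounded near $0$. Comparing $H$ with the functions $(1\pm t)\Phi+\text{const}$ and letting $t\downarrow0$, we get
\begin{equation}\label{mp}
\min_{\partial B_r}(H-\Phi)\le H-\Phi\le\max_{\partial B_r}(H-\Phi)\quad\text{in }B_r\setminus\{0\}.
\end{equation}

\begin{lemma}\label{l:bal}
Let $H$ be balanced and $p$-harmonic in a connected open set $O\subset\R^N\setminus\{0\}$ that contains $B_R\setminus\{0\}$. Then $H-\Phi$ has a zero on $\partial B_r$ for each $r<R$. If $H-\Phi$ does not change sign in $O$, then $H\equiv\Phi$.
\end{lemma}

\begin{proof}
Suppose $H-\Phi$ has no zero on some $\partial B_r$. By \eqref{mp}, it has one sign near $0$ and $|H-\Phi|\ge c$ there. For $\rho\to0$ put $t=\rho^a$ and
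\[
H^\rho(x)=\rho^aH(\rho x)=\Phi(x)+th^\rho(x),\qquad h^\rho(x)=(H-\Phi)(\rho x).
\]
On $\{\frac12\le|x|\le2\}$, the functions $H^\rho$ converge to $\Phi$ in $C^{1,\gamma}$, and $\nabla\Phi\ne0$. So $h^\rho$ solves a linear uniformly elliptic equation with uniformly H\"older coefficients. Hence $h^\rho$ is bounded in $C^1$ near $\partial B_1$.

On $\partial B_1$ put $m=-H^\rho_r=ab+O(t)$. Then $|\nabla H^\rho|=m+O(t^2)$, and the flux condition gives $\int_{\partial B_1}(m-ab)=O(t^2)$. Since $a=\alpha p'$, we obtain
\[
0=\mathcal P(H^\rho,1)=\int_{\partial B_1}\Big[\frac{m^p}{p'}-\alpha m^{p-1}(b+th^\rho)\Big]+O(t^2)=-\alpha(ab)^{p-1}t\int_{\partial B_1}h^\rho+O(t^2).
\]
This is impossible for small $t$, which proves the first assertion. For the second, note that $H-\Phi$ solves a locally uniformly elliptic linear equation in $O$, because $\nabla\Phi\neq0$. The strong maximum principle applies.
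\end{proof}

\begin{lemma}\label{l:per}
Let $N\ge3$ and $4\le M\le\infty$. Let $H$ be $G_\infty$-invariant, balanced, and $p$-harmonic in $\{|x^\perp|<M\}\setminus2\pi\Z e_2$. Suppose that $H\le m:=\max_{\partial B_1}H$ outside the unit balls around the poles.
\begin{itemize}
\item[(a)] If $M=\infty$, then $H$ tends to a limit $L\in[-\infty,0)$ as $|x^\perp|\to\infty$.
\item[(b)] There is $M_1=M_1(N,p)\ge4$ such that, if $M\ge M_1$, then $H<0$ on $\{|x^\perp|=R\}$ for some $R\in(2,M-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $L=\inf H$. Suppose $L\ge0$. Since $H\to+\infty$ at the poles, comparison with $(1-t)\Phi-t$ gives $H\ge\Phi$. Lemma \ref{l:bal} yields $H\equiv\Phi$, contradicting periodicity. So $L<0$.

By the minimum principle, $\min_{|x^\perp|=r}H$ decreases to $L$ as $r\to\infty$. Since $N\ge3$, the cylinders $\{|x^\perp|=r\}$ are connected. By periodicity, Harnack's inequality holds on them with a constant independent of large $r$. Apply it to $H-L$ if $L$ is finite, and to $m-H$ otherwise. In both cases $H\to L$.

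(b) By \eqref{mp}, the function $m+2^ab-H$ is nonnegative in $\{\frac12<|x|<2\}$. Its minimum on $\partial B_1$ is $2^ab$. Harnack's inequality gives $m-H\le C$ on $\partial B_1$. By Lemma \ref{l:bal}, $H=b$ somewhere on $\partial B_1$. Hence $m\le C$ and $|H-\Phi|\le C$ in $B_1\setminus\{0\}$, with $C$ independent of $M$.

By Harnack's inequality again, any sequence of such functions with $M\to\infty$ has a subsequence that converges in $C^1_{\rm loc}$, away from the poles, to a function as in (a). This proves (b).
\end{proof}

\section{Technical lemmas}\label{sec:tech}
The first lemma adapts the weak Lebesgue estimates of \cite{JS,Ve} to one sector.

\begin{lemma}\label{l:weak}
In the setting of Proposition \ref{p:obs}, $\delta_j^{-a/p}\phi_j^-$ is bounded in $L^{N/a,\infty}(\Omega)$.
\end{lemma}

\begin{proof}
Put $v=\delta_j^\alpha\phi_j^-(\delta_j\,\cdot)$. All integrals and level sets below are taken in $\delta_j^{-1}\Omega$. By scaling, we must bound $v$ in $L^{N/a,\infty}$. The function
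\[
F(h)=h^{-1}\int v^{q-1}\min\{v,h\},\qquad h>0,
\]
is finite and nonincreasing. Testing with $\min\{v,h\}$ and using \eqref{sob}, we get $|\min\{v,h\}|_q^p\le ChF(h)$. Since $q-q/p=N/a$, it follows that
\begin{equation}\label{dist}
|\{v>t\}|\le CF(h)^{q/p}\,t^{-N/a}\quad\text{for }t\ge h .
\end{equation}
Let $h<h_0$ and $m=\int_{\{v<h_0\}}v^q$. Then
\[
h^{-1}\int_{\{v\le h\}}v^q\le Cm^{1-p/q}F(h),\qquad\int_{\{h<v<h_0\}}v^{q-1}\le Cm^{1-p/q}F(h).
\]
The second bound follows from \eqref{dist} by interpolation between $L^{N/a,\infty}$ and $L^q$. Therefore $F(h)\le Cm^{1-p/q}F(h)+C/h_0$. Since $v\to U$ in $L^q$, $m$ is small when $h_0$ is small and $j$ is large. So $F(h)\le C$ for all $h>0$, and \eqref{dist} gives the claim.
\end{proof}

\begin{lemma}\label{l:lim}
Let $u_j\rightharpoonup\phi$ in $W^{1,p}_{\rm loc}(\R^N)$, with $u_j\ge0$ on sets $\Sigma^j$ obtained from $\Sigma_0$ or $\Sigma_1$ by translations and dilations. Suppose that
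\[
\int|\nabla u_j|^{p-2}\nabla u_j\cdot\nabla z_j-\int|u_j|^{q-2}u_jz_j\ge-o(1)
\]
for every bounded sequence $(z_j)$ in $D$ that is supported in a fixed ball and satisfies $u_j+z_j\ge0$ on $\Sigma^j$. Then $\phi$ satisfies \eqref{obs}. It solves the equation in every ball that is disjoint from $\Sigma^j$ for large $j$.
\end{lemma}

\begin{proof}
Let $0\le\chi\le1$ be a cutoff, and let $T_t$ denote truncation at the levels $\pm t$. The choice $z_j=\chi\,(t-T_t(u_j-\phi))\ge0$ gives
\[
\limsup_j\int\chi\big(|\nabla u_j|^{p-2}\nabla u_j-|\nabla\phi|^{p-2}\nabla\phi\big)\cdot\nabla T_t(u_j-\phi)\le Ct\quad\text{for all }t>0 .
\]
As shown by Boccardo \& Murat \cite{BM}, this implies $\nabla u_j\to\nabla\phi$ a.e.\ along a subsequence. Taking a fixed $z\ge0$, or a fixed $z$ supported away from $\Sigma^j$, we get the first relation in \eqref{obs} and the last assertion.

Finally take $z_j=-\chi T_t(u_j^+)$. Discard the nonnegative term that contains $\nabla T_t(u_j^+)$, divide by $t$, and let $j\to\infty$ and then $t\to0$. This gives the second relation in \eqref{obs}.
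\end{proof}

\end{document}
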